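\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lpl}{\lambda_1^+}
\newcommand{\lmin}{\lambda_1^-}
\newcommand{\fipl}{\varphi_1^+}
\newcommand{\fimin}{\varphi_1^-}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\norm}[1]{\|#1\|}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\bf\Large A short proof of the resonance theorems\\[2pt] for Hamilton-Jacobi-Bellman equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorems of Felmer, Quaas and Sirakov on the Dirichlet problem for a uniformly elliptic Hamilton-Jacobi-Bellman operator with a vanishing principal eigenvalue. Both resonant cases are deduced from one fixed point equation, with no approximation by nonresonant problems.
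\end{abstract}

\section{Introduction}

This note is concerned with the boundary value problem
\begin{equation}\label{P}
\left\{\begin{array}{rcll}
F(D^2u,Du,u,x)&=&t\phi+h&\mbox{in }\Omega,\\
u&=&0&\mbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^N$ is a bounded regular domain, $h\in L^p(\Omega)$ for a fixed $p>N$, $\phi$ is a given positive function and $t\in\R$ is a parameter. The model for $F$ is the Hamilton-Jacobi-Bellman (HJB) operator
$$
F[u]=\sup_{\alpha\in\mathcal{A}}\{\mathrm{tr}(A^\alpha(x)D^2u)+b^\alpha(x)\cdot Du+c^\alpha(x)u\},
$$
which dynamic programming associates with the optimal control of a diffusion stopped on $\partial\Omega$. The precise hypotheses, (H0)--(H3), are those of \cite{FQS} and are listed in Section \ref{s2}.

By the work of Lions \cite{L} and of Quaas and Sirakov \cite{QS}, such an operator has two principal eigenvalues $\lpl\le\lmin$, given by
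$$
\lambda_1^\pm=\sup\{\nu\;|\;\pm(F[\psi]+\nu\psi)\le0\mbox{ and }\pm\psi>0\mbox{ in }\Omega,\mbox{ for some }\psi\in C(\overline\Omega)\},
$$
with eigenfunctions $\fipl>0$ and $\fimin<0$. If $\lpl>0$ then \eqref{P} is uniquely solvable. The case $\lpl<0<\lmin$ was treated by Sirakov \cite{S1}, and recently by Pasinato and Sirakov \cite{PS}, who obtained explicit bounds and an exact count of solutions. Existence for $\lmin$ slightly negative is due to Armstrong \cite{A}. The resonant cases, in which $\lpl<\lmin$ and one of these numbers is zero, were settled by Felmer, Quaas and Sirakov \cite{FQS}. Our aim is a simpler proof of the three main theorems of that paper.

As in \cite{FQS}, $\phi$ may be $\fipl$, or any function in $C^1(\overline\Omega)$ which is positive in $\Omega$, vanishes on $\partial\Omega$ and has a positive interior normal derivative there. Solutions are understood in the $L^p$-viscosity sense; they belong to
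$$
X=\{u\in W^{2,p}(\Omega)\;|\;u=0\mbox{ on }\partial\Omega\}
$$
and satisfy the equation almost everywhere. We denote by $S\subset C(\overline\Omega)\times\R$ the set of pairs $(u,t)$ which solve \eqref{P}. For $A\subset S$ and $I\subset\R$ we put $A_t=\{u\,|\,(u,t)\in A\}$ and $A_I=\cup_{t\in I}A_t$. In both resonant cases the critical value of the parameter turns out to be
\begin{equation}\label{tstar}
t^*=t^*(h)=\inf\{t\in\R\;|\;F[v]\le t\phi+h\mbox{ in }\Omega\mbox{ for some }v\in X\}.
\end{equation}

The first result is Theorem 1.2 of \cite{FQS}.

\begin{teo}\label{T1}
Suppose $0=\lpl<\lmin$. Then $t^*$ is finite, and the following hold.
\begin{itemize}
\item[1.] Problem \eqref{P} is solvable for $t>t^*$ and is not solvable for $t<t^*$.
\item[2.] $S$ is a continuous curve, and $S_t=\{u_t\}$ is a single point for each $t>t^*$. If $t^*\le t<s$, $u\in S_t$ and $v\in S_s$, then $u>v$ in $\Omega$. For each $x\in\Omega$ the function $t\mapsto u_t(x)$ is convex.
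\item[3.] For all large $t$ we have $u_t<0$ in $\Omega$, and $\max_Ku_t\to-\infty$ as $t\to+\infty$, for each compact $K\subset\Omega$.
\item[4.] One of two alternatives occurs:

(i) $S_{t^*}=\emptyset$, $u_t>0$ in $\Omega$ for $t$ close to $t^*$, and $\min_Ku_t\to+\infty$ as $t\searrow t^*$, for each compact $K\subset\Omega$;

(ii) $S_{t^*}=\{u^*+s\fipl\,|\,s\ge0\}$ for some function $u^*$.
\end{itemize}
\end{teo}

The second is Theorem 1.4 of \cite{FQS}, which is the harder of the two there.

\begin{teo}\label{T2}
Suppose $\lpl<\lmin=0$. Then $t^*$ is finite, and the following hold.
\begin{itemize}
\item[1.] Problem \eqref{P} is not solvable for $t<t^*$.
\item[2.] $S$ has a closed connected subset $\calc$ with $\calc_t\ne\emptyset$ for every $t>t^*$.
\item[3.] If $I\subset(t^*,\infty)$ is compact then $S_I$ is bounded in $W^{2,p}(\Omega)$.
\item[4.] $\inf\{\sup_\Omega u\,|\,u\in S_t\}\to+\infty$ as $t\to+\infty$.
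\item[5.] Let $\varepsilon>0$ and $J=[t^*,t^*+\varepsilon)$. Then $\calc_J$ is unbounded in $L^\infty(\Omega)$. All elements of $S_J$ with sufficiently large $L^\infty$-norm are negative in $\Omega$. If $u_n\in S_J$ and $\norm{u_n}_{L^\infty}\to\infty$, then $\max_Ku_n\to-\infty$ for each compact $K\subset\Omega$.
\item[6.] If $S_{t^*}$ is unbounded in $L^\infty(\Omega)$ then $S_{t^*}=\{u^*+s\fimin\,|\,s\ge0\}$ for some function $u^*$.
\end{itemize}
\end{teo}

The last one, Theorem 1.6 of \cite{FQS}, gives uniqueness just beyond resonance.

\begin{teo}\label{T3}
There is $d_0>0$, depending only on $\Omega$ and on the constants in (H1), such that \eqref{P} has at most one solution whenever $-d_0\le\lpl\le\lmin<0$.
\end{teo}

In \cite{FQS} the two resonant cases are handled separately, each as a limit of nonresonant problems, and $t^*$ is defined through the blow-up of approximate solutions. For Theorem \ref{T2} one must first solve the problem with $\lmin<0$, using a homotopy to the Laplacian, the isolation of $\lmin$ and the anti-maximum principle, and then pass to the limit in a family of continua. Armstrong \cite{A1} proved statement 1 of Theorem \ref{T1} by another method, based on a minimax formula for $\lpl$ which also identifies $t^*$; he does not treat $\lmin=0$.

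Here we work at resonance from the start, and replace the parameter $t$ by
$$
r=\mu\sup_\Omega\frac{u}{\phi}-t,
$$
where $\mu$ is a fixed constant. In terms of $r$ the problem is no longer resonant: an a priori bound follows in a few lines from the maximum principle, and the Leray-Schauder theorem gives a continuum of solutions on which $r$ takes every real value. It then remains to see how solutions can go to infinity, and there are only two ways. These two steps are the same for $\lpl=0$ and for $\lmin=0$. We use neither the tools just mentioned, nor Perron's method, nor the one-sided ABP estimates of \cite{QS}. The intermediate result for $\lmin<0$ (\cite[Theorem 1.5]{FQS}) is not needed, and we do not reprove it.

Several ingredients have earlier sources. Taking a functional of the solution as the parameter is classical for semilinear equations, where a linear projection is used; see \cite{BP}, \cite{AAM} and, in non-divergence form, \cite{STZ}. Lemma \ref{slide} is a case of the simplicity theorems of \cite{QS}, proved by the sliding argument of \cite{BNV}. The comparison of large solutions with a fixed one and the use of convexity along lines appear in \cite{FQS}, and supersolutions are used to locate $t^*$ in \cite{A1}, \cite{FQS2}. Theorem \ref{T3} is proved in \cite{FQS} by adapting Section 9 of \cite{BNV}. We use instead a compactness form of the quantitative Hopf lemma (compare \cite{S2}).

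Section \ref{s2} collects the background. Section \ref{s3} contains the two steps described above, and Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}. Throughout, $F[u]=F(D^2u,Du,u,x)$, $\norm{\cdot}$ is the norm of $L^\infty(\Omega)$, and $\norm{\varphi_1^\pm}=1$.

\section{Preliminaries}\label{s2}

Fix $0<\lambda\le\Lambda$ and $\gamma,\delta\ge0$. With $\mathcal{M}^\pm_{\lambda,\Lambda}$ the Pucci operators, set $\LL^\pm(M,q,u)=\mathcal{M}^\pm_{\lambda,\Lambda}(M)\pm\gamma|q|\pm\delta|u|$. The function $F(\xi,x)$, where $\xi=(M,q,u)$, is measurable in $x$ and satisfies:
\begin{itemize}
\item[(H0)] $F(k\xi,x)=kF(\xi,x)$ for $k\ge0$;
\item[(H1)] $\LL^-(\xi-\eta)\le F(\xi,x)-F(\eta,x)\le\LL^+(\xi-\eta)$;
\item[(H2)] $F(M,0,0,x)$ is continuous in $(M,x)$, up to $\partial\Omega$;
\item[(H3)] $F$ is convex in $\xi$.
\end{itemize}
By (H0) and (H3), $F[u+v]\le F[u]+F[v]$ and $F[u-v]\ge F[u]-F[v]$.

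We take $\partial\Omega$ of class $C^{1,1}$. In \cite{FQS} regularity is phrased as an interior ball condition, but that paper relies throughout on the global $W^{2,p}$-estimate of \cite{W}, whose setting is a $C^{1,1}$ domain.

Let $E=\{u\in C^1(\overline\Omega)\,|\,u=0\mbox{ on }\partial\Omega\}$, so that $X$ embeds compactly in $E$. We write $u\ll v$ if $v-u\ge c\,\mathrm{dist}(\cdot,\partial\Omega)$ for some $c>0$. Since $|u|\le\norm{u}_E\,\mathrm{dist}(\cdot,\partial\Omega)$ for $u\in E$, this is an open condition in $E$. As $\phi\gg0$, the functional
$$
\ell(u)=\sup_\Omega\frac u\phi
$$
is finite, positively homogeneous and Lipschitz on $E$. Moreover $u\le\ell(u)\phi$, and $u\ll v$ implies $\ell(u)<\ell(v)$.

We quote three standard results. The first is Hopf's lemma.

\begin{teo}[\cite{BD}, \cite{GT}]\label{hopf}
If $z\in X$, $z\ge0$ and $\LL^-[z]\le cz$ for a constant $c$, then $z\equiv0$ or $z\gg0$.
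\end{teo}

By (H1) it follows that, for $u,v\in X$,
\begin{equation}\label{touch}
u\le v\mbox{ and }F[u]\ge F[v]\quad\Longrightarrow\quad u\equiv v\mbox{ or }u\ll v.
\end{equation}

The second is the solvability of proper equations. From now on $\mu=\delta+1$.

\begin{teo}[\cite{CCKS}, \cite{W}]\label{proper}
For each $g\in L^p(\Omega)$ the equation $F[u]-\mu u=g$ has a unique viscosity solution $u=G(g)$ vanishing on $\partial\Omega$. It is a strong solution, and
$$
\norm{G(g)}_{W^{2,p}}\le C\norm{g}_{L^p},\qquad \sup_\Omega\,(G(g_1)-G(g_2))\le C\norm{(g_1-g_2)^-}_{L^p}.
$$
\end{teo}

Thus $G:L^p(\Omega)\to E$ is positively homogeneous, order reversing, continuous and compact. By Theorem \ref{hopf},
\begin{equation}\label{neg}
g\ge0\mbox{ and }G(g)\not\equiv0\quad\Longrightarrow\quad G(g)\ll0.
\end{equation}
The Dirichlet problem for $F[u]=f$ is equivalent to $u=G(f-\mu u)$. Hence, if $u_n\in X$, $\norm{u_n}$ is bounded and $F[u_n]\to f$ in $L^p(\Omega)$, then $u_n$ is bounded in $W^{2,p}(\Omega)$ and a subsequence converges in $E$ to a solution of $F[u]=f$. We refer to this as \emph{compactness}. It shows that $S$ is closed, and that $C(\overline\Omega)\times\R$ and $E\times\R$ induce the same topology and the same bounded sets on $S$.

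The third is the existence of eigenfunctions.

\begin{teo}[\cite{QS}]
There are $\varphi_1^\pm\in X$ with $\fimin\ll0\ll\fipl$ and $F[\varphi_1^\pm]=-\lambda_1^\pm\varphi_1^\pm$.
\end{teo}

We say that $F$ is \emph{at resonance} if $\lpl<\lmin$ and one of these numbers is zero. In that case $\varphi_0$ denotes the one of $\fipl,\fimin$ for which $F[\varphi_0]=0$.

\begin{lema}\label{slide}
Let $F$ be at resonance and $w\in X$. Then $w=k\varphi_0$ for some $k\ge0$, and so $F[w]=0$, in each of the following cases:
\begin{itemize}
\item[(i)] $F[w]\le0$;
\item[(ii)] $F[w]\ge0$ and $\inf_\Omega(w/\varphi_0)>0$;
\item[(iii)] $F[w]\ge0$, $\lpl=0$, and $w\ll0$ does not hold.
\end{itemize}
\end{lema}

\begin{proof}
(i) If $w\gg0$, let $\psi=k\fipl$ with $k$ the largest number such that $\psi\le w$. Otherwise let $\psi=k\fimin$ with $k\ge0$ the smallest number such that $\psi\le w$. In both cases $\psi\ll w$ fails, and $F[\psi]\ge0\ge F[w]$ because $\lpl\le0\le\lmin$. By \eqref{touch}, $w=\psi$. Then $F[\psi]=0$, so either $k=0$ or the eigenfunction used is $\varphi_0$.

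In case (iii) take the smallest $k\ge0$ with $w\le k\varphi_0$. In case (ii) with $\lmin=0$ take the largest such $k$. Then $w\ll k\varphi_0$ fails and $F[w]\ge0=F[k\varphi_0]$, so \eqref{touch} gives $w=k\varphi_0$. Case (ii) with $\lpl=0$ is contained in (iii).
\end{proof}

Finally we recall the continuation theorem.

\begin{teo}[\cite{LS}]\label{LS}
Let $T:[a,b]\times E\to E$ be continuous and map bounded sets to relatively compact sets. Suppose the solutions of $u=\sigma T(r,u)$, $\sigma\in[0,1]$, $r\in[a,b]$, form a bounded set. Then $\{(r,u)\,|\,u=T(r,u)\}$ has a connected subset which meets both $\{r=a\}$ and $\{r=b\}$.
\end{teo}

Its extension to the whole line is a known piece of general topology (see \cite{Al} for arguments of this kind). We include a proof.

\begin{lema}\label{line}
Suppose $T:\R\times E\to E$ satisfies the hypotheses of Theorem \ref{LS} on every compact interval, and let $\Sigma=\{(r,u)\,|\,u=T(r,u)\}$. Then the projection $r:\Sigma\to\R$ is proper, and it maps some closed connected subset of $\Sigma$ onto $\R$.
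\end{lema}

\begin{proof}
Properness follows from the bound with $\sigma=1$ and the compactness of $T$. Hence $\hat\Sigma=\Sigma\cup\{\pm\infty\}$, where the sets $\{\pm r>R\}\cup\{\pm\infty\}$ are the basic neighbourhoods of $\pm\infty$, is a compact Hausdorff space. Say that a compact set $A\subset\hat\Sigma$ containing $\pm\infty$ \emph{splits} if it is the disjoint union of compact sets $A_-\ni-\infty$ and $A_+\ni+\infty$. By Theorem \ref{LS} on $[-R,R]$ with $R$ large, $\hat\Sigma$ does not split. If the intersection of a chain of such sets $A$ splits, its two parts have disjoint open neighbourhoods; their union contains a member of the chain, which then splits too. So by Zorn's lemma there is a minimal $A$ which does not split.

The closed subset $A\setminus\{\pm\infty\}$ of $\Sigma$ omits no value of $r$, for otherwise $A$ would split. Suppose it is the disjoint union of nonempty closed sets $U$ and $V$. By minimality, $U\cup\{\pm\infty\}$ splits into $U_-,U_+$ and $V\cup\{\pm\infty\}$ splits into $V_-,V_+$. Then $U_-\cup V_-$ and $U_+\cup V_+$ split $A$, a contradiction.
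\end{proof}

\section{The set of solutions at resonance}\label{s3}

In this section $F$ is at resonance, with either $\lpl=0$ or $\lmin=0$.

\begin{lema}\label{finite}
The number $t^*$ is finite, and $S_t=\emptyset$ for $t<t^*$.
\end{lema}

\begin{proof}
The functions $v_\pm=G(\pm h)$ satisfy $F[v_\pm]\le\pm h+\mu\ell(v_\pm)\phi$. Hence $t^*\le\mu\ell(v_+)$. If $F[v]\le t\phi+h$, then $F[v+v_-]\le(t+\mu\ell(v_-))\phi$, and Lemma \ref{slide} (i) forces $t+\mu\ell(v_-)\ge0$. Hence $t^*\ge-\mu\ell(v_-)$. The last assertion is clear from \eqref{tstar}.
\end{proof}

We now introduce the new parameter
$$
\rho(u,t)=\mu\ell(u)-t.
$$

\begin{prop}\label{cont}
The map $\rho:S\to\R$ is proper, and there is a closed connected set $\calc\subset S$ with $\rho(\calc)=\R$.
\end{prop}

\begin{proof}
Define the continuous compact map $T:\R\times E\to E$ by
$$
T(r,u)=G\big(h-r\phi+\mu(\ell(u)\phi-u)\big).
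$$
The equation $u=T(r,u)$ means that $F[u]=(\mu\ell(u)-r)\phi+h$. So $(u,t)\mapsto(\rho(u,t),u)$ is a homeomorphism of $S$ onto the set $\Sigma$ of Lemma \ref{line}, and we only have to check the a priori bound.

Suppose $u_n=\sigma_nT(r_n,u_n)$, with $\sigma_n\in[0,1]$, $r_n$ bounded and $\norm{u_n}_E\to\infty$. Since $G$ is homogeneous and compact, along a subsequence $\sigma_n\to\sigma$ and $u_n/\norm{u_n}_E\to w$ in $E$, where $\norm{w}_E=1$ and
$$
w=G\big(\sigma\mu(\ell(w)\phi-w)\big).
$$
The argument of $G$ is nonnegative, so $w\ll0$ by \eqref{neg}. Then $\ell(w)<0$ and
$$
F[w]=\mu\big((1-\sigma)w+\sigma\ell(w)\phi\big)<0\quad\mbox{in }\Omega,
$$
which contradicts Lemma \ref{slide} (i).
\end{proof}

Next we describe the behaviour of $S$ at infinity.

\begin{prop}\label{ends}
Every unbounded sequence $(u_n,t_n)\in S$ has a subsequence of one of the following types:
\begin{itemize}
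\item[(A)] $t_n\to t^*$, $\norm{u_n}\to\infty$ and $u_n/\norm{u_n}\to\varphi_0$ in $E$;
\item[(B)] $t_n\to+\infty$ and $u_n/t_n\to w$ in $E$, where $w\in X$ and $F[w]=\phi$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume $m_n=\norm{u_n}+|t_n|\to\infty$ and, by compactness, that $(u_n,t_n)/m_n\to(z,\tau)$ in $E\times\R$, with $F[z]=\tau\phi$ and $\norm{z}+|\tau|=1$. Since $t_n\ge t^*$, we have $\tau\ge0$. If $\tau>0$ we obtain (B), with $w=z/\tau$.

If $\tau=0$ then $z=\varphi_0$, by Lemma \ref{slide} (i). Take any $v\in X$ and $t\in\R$ with $F[v]\le t\phi+h$. For large $n$,
$$
\inf_\Omega\frac{u_n-v}{\varphi_0}>0\qquad\mbox{and}\qquad F[u_n-v]\ge(t_n-t)\phi,
$$
so Lemma \ref{slide} (ii) excludes $t_n>t$. Taking the infimum over $t$ gives $\limsup t_n\le t^*$, and (A) follows.
\end{proof}

\begin{lema}\label{ray}
(a) If $v$ and $v+k\varphi_0$ belong to $S_t$ for some $k>0$, then $v+s\varphi_0\in S_t$ for all $s\ge0$.

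(b) If $S_t$ is unbounded, then $t=t^*$ and $S_t=\{u^*+s\varphi_0\,|\,s\ge0\}$ for some $u^*$.
\end{lema}

\begin{proof}
(a) For almost every $x$ the function $s\mapsto F[v+s\varphi_0](x)$ is convex, and it is nonincreasing because $F$ is subadditive and $F[\varphi_0]=0$. It takes the same value at $0$ and at $k$, so it is constant on $[0,\infty)$.

(b) By Proposition \ref{ends}, $S_t$ contains a sequence $u_n$ of type (A), so $t=t^*$. Let $v\in S_t$. We have $F[u_n-v]\ge0$, so Lemma \ref{slide} (ii) gives $u_n=v+k_n\varphi_0$ with $k_n>0$, for all large $n$. Hence any two elements of $S_t$ differ by a multiple of $\varphi_0$, and by (a) $v+s\varphi_0\in S_t$ for all $s\ge0$. The closed set $S_t$ is therefore a closed half-line or a line. It is not a line, since the sequence $v-n\varphi_0$ has no subsequence of type (A).
\end{proof}

\section{Resonance at $\lpl$. Proof of Theorem \ref{T1}}\label{s4}

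Here $\lpl=0$ and $\varphi_0=\fipl$. In this case the solutions are ordered.

\begin{lema}\label{order}
Let $(u,t),(u',t')\in S$. If $t>t'$ then $u\ll u'$. If $t=t'$ then $u-u'$ is a multiple of $\fipl$, and $u=u'$ unless $t=t^*$.
\end{lema}

\begin{proof}
We have $F[u-u']\ge(t-t')\phi$, so the first claim follows from Lemma \ref{slide} (iii). If $t=t'$, that lemma applies to at least one of $u-u'$ and $u'-u$. If moreover $u\ne u'$, then $S_t$ is unbounded and $t=t^*$, by Lemma \ref{ray}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{order}, $\rho$ is injective on $S$, and $t>t'$ implies $\rho(u,t)<\rho(u',t')$. By Proposition \ref{cont}, $\rho$ is also proper and onto, so it is a homeomorphism of $S$ onto $\R$. Thus $S$ is a continuous curve $r\mapsto(u(r),t(r))$, and $t(r)$ is nonincreasing.

Along a sequence of type (A) we have $\rho\to+\infty$. Along a sequence of type (B) we have $w\ll0$ by Lemma \ref{slide} (iii), so $\ell(u_n)\to-\infty$ and $\rho\to-\infty$. Therefore Proposition \ref{ends} gives
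$$
\lim_{r\to-\infty}t(r)=+\infty,\qquad\lim_{r\to+\infty}t(r)=t^*.
$$
Together with Lemmas \ref{finite} and \ref{order}, this proves statements 1 and 2, except for convexity. It also follows that $\ell(u_t)\to-\infty$ as $t\to+\infty$, which gives statement 3 because $u_t\le\ell(u_t)\phi$.

To prove convexity, let $(u,t),(u',t')\in S$ with $t\ne t'$, let $0<\theta<1$, and put $v=\theta u+(1-\theta)u'$ and $s=\theta t+(1-\theta)t'>t^*$. By (H3),
$$
F[u_s-v]\ge F[u_s]-F[v]\ge0.
$$
By Lemma \ref{slide} (iii), either $u_s\ll v$ or $F[u_s-v]=0$. In the second case $F[v]=F[u_s]$, so $v=u_s$ by uniqueness. In both cases $u_s\le v$.

We turn to statement 4. If $S_{t^*}=\emptyset$, then $\norm{u_t}\to\infty$ as $t\searrow t^*$, by compactness. Proposition \ref{ends} then gives $u_t/\norm{u_t}\to\fipl$ in $E$. So $u_t\ge\frac12\norm{u_t}\fipl$ for $t$ close to $t^*$, and (i) holds. If $S_{t^*}\ne\emptyset$, then $t(r)=t^*$ for all large $r$, by monotonicity. So $S_{t^*}$ is unbounded, and Lemma \ref{ray} (b) gives (ii).
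\end{proof}

\section{Resonance at $\lmin$. Proof of Theorem \ref{T2}}\label{s5}

Now $\lmin=0$ and $\varphi_0=\fimin$, and the two types of sequences change places.

\begin{lema}\label{sign}
Along a sequence of type (A), $\ell(u_n)\to-\infty$ and $\rho(u_n,t_n)\to-\infty$. Along a sequence of type (B), $\sup_\Omega u_n\to+\infty$ and $\rho(u_n,t_n)\to+\infty$.
\end{lema}

\begin{proof}
The first claim holds because $\ell(\fimin)<0$. For the second it suffices to show $\mu\ell(w)>1$. If this fails then $\phi-\mu w\ge0$. Since $w=G(\phi-\mu w)$ and $w\not\equiv0$, \eqref{neg} gives $w\ll0$. As $F[w]=\phi>0$, this contradicts Lemma \ref{slide} (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Statement 1 is Lemma \ref{finite}, and statement 6 is Lemma \ref{ray} (b).

Let $\calc$ be given by Proposition \ref{cont}. It contains a sequence with $\rho\to-\infty$ and a sequence with $\rho\to+\infty$. By Proposition \ref{ends} and Lemma \ref{sign}, the first has a subsequence of type (A) and the second has a subsequence of type (B). Since $\calc$ is connected, its projection on the $t$-axis contains $(t^*,\infty)$. This proves statement 2. The subsequence of type (A) shows that $\calc_J$ is unbounded.

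A sequence in $S$ with $t_n$ in a compact set $I\subset(t^*,\infty)$ has no subsequence of either type. So $S_I$ is bounded in $L^\infty(\Omega)$, hence in $W^{2,p}(\Omega)$, which is statement 3.

Every sequence in $S$ with $t_n\to+\infty$ has a subsequence of type (B), along which $\sup_\Omega u_n\to+\infty$. This is statement 4.

Finally, every sequence $u_n\in S_J$ with $\norm{u_n}\to\infty$ has a subsequence of type (A). Hence $\ell(u)\to-\infty$ as $\norm{u}\to\infty$ in $S_J$. Since $u\le\ell(u)\phi$, the rest of statement 5 follows.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{s6}

We need one more classical result, the global Krylov-Safonov estimate \cite[Corollary 9.29]{GT}: if $v\in X$, $\norm{v}\le1$ and $\LL^-[v]\le g\le\LL^+[v]$ with $\norm{g}\le1$, then $\norm{v}_{C^\alpha(\overline\Omega)}\le C$, where $\alpha>0$ and $C$ depend only on $\lambda,\Lambda,\gamma,\delta,\Omega$. (Such a function solves a linear equation whose measurable coefficients have the same bounds.) The operator $\LL^+$ satisfies (H0)--(H3), and we denote by $G_0$ its solution operator from Theorem \ref{proper}.

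\begin{proof}[Proof of Theorem \ref{T3}]
Suppose the theorem is false. Then there are operators $F_n$, with the same constants in (H1) and with $-1/n\le\lpl(F_n)\le\lmin(F_n)<0$, and functions $w_n\not\equiv0$, each the difference of two solutions of a Dirichlet problem for $F_n$. They satisfy
$$
F_n[\pm w_n]\ge0,\qquad\LL^-[w_n]\le0\le\LL^+[w_n].
$$
If one of $\pm w_n$ were nonpositive, it would be negative by \eqref{touch}, and the definition of $\lmin$ would give $\lmin(F_n)\ge0$. So $w_n$ changes sign.

Let $\varphi_n$ be the normalized positive eigenfunction of $F_n$ and put $a_n^\pm=\sup_\Omega(\pm w_n/\varphi_n)>0$. Multiplying $w_n$ by a positive constant, we may assume $a_n^++a_n^-=1$, so that $|w_n|\le1$. The functions $y_n^\pm=\pm w_n-a_n^\pm\varphi_n$ are nonpositive, neither of them is $\ll0$, and
$$
y_n^++y_n^-=-\varphi_n,\qquad\LL^+[y_n^\pm]\ge F_n[\pm w_n]-F_n[a_n^\pm\varphi_n]\ge-\frac1n.
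$$
The Krylov-Safonov estimate applies to $w_n$ and to $\varphi_n$, so along a subsequence $y_n^\pm\to y^\pm\le0$ uniformly, with $\norm{y^++y^-}=1$. Choose a sign for which the limit is not identically zero, and drop the superscript. Since $G_0$ is order reversing and continuous, \eqref{neg} gives
$$
y_n\le G_0\Big(-\mu y_n-\frac1n\Big)\longrightarrow G_0(-\mu y)\ll0,
$$
the convergence being in $E$. Hence $y_n\ll0$ for large $n$, a contradiction. The last limit involves only bounded data, so $d_0$ does not depend on $p$.
\end{proof}

\end{document}
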